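# ANOVA for Itô processes with rough coefficients: an oracle estimator and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mykland and Zhang showed that the residual quadratic variation in a regression between Itô processes can be estimated as if the residual were observed, up to a bias of order $n^{-1/2}$. Later work removed the bias when the spot covariance is a semimartingale or a long-memory process. We give a recursive estimator that is within $o_p(n^{-1/2})$ of the realized variance of the unobserved residual. When the regression coefficient is a semimartingale, no time regularity of any volatility is needed. The result also holds for fractional regression coefficients with leverage and Hurst index above $1/4$. For $\alpha$-Hölder coefficients we find the optimal rates up to logarithms. The threshold for root-$n$ estimation is $\alpha=1/4$ when the residual noise is exogenous, and $\alpha=1/2$ for general adapted coefficients.

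## 1. Introduction

Let $X$ and $Y$ be continuous Itô processes on $[0,1]$, with values in $\mathbb R^d$ and $\mathbb R$, and write

$$dY_t=\beta_t^\top dX_t+dZ_t,\qquad \langle X,Z\rangle=0. \tag{1}$$

From observations at times $0=t_0<\dots<t_n=1$ we wish to estimate $\Theta_t=\langle Z,Z\rangle_t=\int_0^tv_s\,ds$. An oracle who saw $Z$ would use

$$Q_t=\sum_{t_i\le t}(Z_{t_i}-Z_{t_{i-1}})^2 .$$

### Best previously known results

Mykland and Zhang [13, Theorems 1 and 2] take $d=1$ and estimate $\beta$ on a rolling window of length of order $n^{-1/2}$. Their estimators equal $Q_t+n^{-1/2}\,\mathrm{bias}_t+o_p(n^{-1/2})$. They assume that $\beta$, the spot covariances, and the volatilities of the spot covariances are all Itô processes. In Section 3.3 they ask whether a shorter window can reduce the bias. Block methods followed in [14].

Jacod and Rosenbaum [8, Theorem 3.2] proved a bias-free central limit theorem for integrals of smooth functions of the spot covariance matrix. They use an equidistant grid, allow price jumps of activity $r<1$, and assume that the spot covariance is an Itô semimartingale. For $\Theta$, their variance is the efficient one, $2\int v_s^2ds$. See [11] for a jackknife version and [1] for the regression setting.

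The weakest assumptions on volatility that I know of are those of Li and Liu [10]. They allow long-memory as well as semimartingale dynamics, and irregular sampling. Recent work on high-frequency regression, such as [9], still takes $\beta$ and the covariance of $X$ to be Itô semimartingales. Microstructure noise and asynchronous sampling, which are not considered here, are treated in [4, 5].

To my knowledge, no previous efficient limit theorem for $\Theta$ allows rough volatility in the sense of [6], or a rough $\beta$.

### What is new

Call an estimator *oracle* if it equals $Q_t+o_p(n^{-1/2})$ uniformly in $t$. The table summarizes Theorems 1–3. Rates are up to logarithmic factors.

| Coefficient $\beta$ | Time regularity of the volatilities | Result |
|---|---|---|
| Any semimartingale | None | Oracle |
| Fractional with leverage, Hurst index $H>1/4$ | Hölder of order $>1/2-H$ | Oracle |
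| $\alpha$-Hölder, exogenous residual noise | None | Oracle possible if and only if $\alpha>1/4$; optimal rate $n^{-2\alpha}$ for $\alpha\le1/4$ |
| $\alpha$-Hölder, adapted | None | Oracle for $\alpha>1/2$; optimal rate $n^{-2\alpha/(2\alpha+1)}$ for $\alpha<1/2$ |

A single estimator, with a single choice of tuning, gives all four oracle statements. It allows any fixed $d$, irregular grids, and jumps of activity $r<1$.

Several ingredients are borrowed. The recursion is the least-mean-squares filter of Widrow and Hoff [17], and Lemma 1 is a form of the energy relation of adaptive filtering [15]. Jump truncation is due to Mancini [12]. Freezing coefficients and using parity is a standard device [2]. The exponent $1/4$ and the rate $n^{-2\alpha}$ have counterparts in variance estimation for fixed-design regression [16]. The second lower bound is inspired by the innovations representation in filtering, and it uses a martingale embedding in the manner of Bass [3].

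## 2. Results

### Model

We work on a filtered probability space satisfying the usual conditions and carrying a multidimensional Brownian motion $W$. Let

$$dX_t=a_t\,dt+\sigma_t\,dW_t,\qquad dZ_t=a^Z_t\,dt+\tau_t^\top dW_t,\qquad \sigma_t\tau_t=0,\qquad v_t=|\tau_t|^2,$$

and let $Y$ satisfy (1). We observe $(X,Y)+J$, where $J$ is a jump process, on a deterministic grid that depends on $n$. Put $I_i=(t_{i-1},t_i]$ and $\Delta_i=t_i-t_{i-1}$.

**Assumption (A).** There are constants $K,\lambda>0$ and $r\in(0,1)$ such that:

- $\max_i\Delta_i\le K/n$;
- $a,a^Z,\sigma,\tau,\beta$ are progressively measurable and bounded;
- the eigenvalues of $\sigma\sigma^\top$ are at least $\lambda$;
- $J$ is adapted, càdlàg and equal to the sum of its jumps, with $\sum_{s\le1}|J_s-J_{s-}|^r\le K$.

Our positive results localize in the usual way. It suffices that $(X,Y,Z,J)$ agree, with probability arbitrarily close to one, with a model satisfying the hypotheses. In particular, when $\beta$ is a semimartingale, it is enough that $a,a^Z,\sigma,\tau,(\sigma\sigma^\top)^{-1}$ be locally bounded and that $\sum|J_s-J_{s-}|^r<\infty$ almost surely. This includes the models of [13].

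Write $\|\cdot\|_p$ for the $L^p(P)$ norm. Let $\mathcal H^\alpha$ be the class of bounded adapted càdlàg processes $U$ such that, for some $C$,

$$\Big\|\sup_{s\le u\le t}|U_u-U_s|\Big\|_2\le C(t-s)^\alpha\qquad(s\le t).$$

Call $U$ *locally affine* if there are $C,\epsilon>0$ such that, for $s\le t$,

$$U_t-U_s=A(s,t)+\int_s^t\kappa(s,t,u)\,dW_u+R(s,t),\qquad \|R(s,t)\|_2\le C(t-s)^{1/2+\epsilon}. \tag{2}$$

Here $A(s,\cdot)$ and $\kappa(s,\cdot,\cdot)$ are square-integrable, jointly measurable random functions that are $\mathcal F_s$-measurable.

Say that the residual noise is *exogenous for $U$* if the martingale part of $Z$ is $\int\sqrt v\,dB$ for a Brownian motion $B$ independent of $(X,U,v)$. The dependence among $X$, $U$ and $v$ is unrestricted.

### The estimator

Let $L=\log n$ and $u_n=L/\sqrt n$, and choose $h$ with $L^2/n\le h\le n^{-1/2}$. Let $(\hat x_i,\hat y_i)$ be the observed increment over $I_i$, replaced by zero if its norm exceeds $u_n$. Starting from $\hat b_0=0$, set

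$$\hat e_i=\hat y_i-\hat b_{i-1}^\top\hat x_i,\qquad \hat b_i=\Pi\big(\hat b_{i-1}+h^{-1}\hat x_i\hat e_i\big),\qquad
\hat\Theta_t=\sum_{t_i\le t}\Big(1-\frac{|\hat x_i|^2}{2h}\Big)\hat e_i^2 .$$

Here $\Pi$ is the projection onto the centered ball of radius $L^4$. It is only a safeguard against clusters of jumps. The estimator is nondecreasing in $t$, takes $O(nd)$ operations, and inverts no matrix.

**Theorem 1 (oracle property).** Assume (A). Let $\beta=\beta'+\beta''$, where $\beta'$ is any semimartingale and $\beta''\in\mathcal H^\alpha$. Suppose one of the following holds:

- **(a)** $\alpha>1/2$ (for instance, $\beta''=0$);
- **(b)** $\alpha>1/4$, and the residual noise is exogenous for $\beta''$;
- **(c)** $\alpha>1/4$, $\beta''$ is locally affine, and $\sigma,\tau\in\mathcal H^\gamma$ for some $\gamma>0$ with $\alpha+\gamma>1/2$.

Then, with $h=L^2/n$,

$$\sup_{t\le1}|\hat\Theta_t-Q_t|=o_p(n^{-1/2}).$$

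**Corollary.** Suppose also that $n\sum_{t_i\le t}\Delta_i^2\to\Gamma(t)$ for every $t$; the limit is necessarily Lipschitz. Then, stably in law as processes,

$$\sqrt n(\hat\Theta-\Theta)\Longrightarrow\int_0^\cdot\sqrt{2\Gamma'(s)}\,v_s\,dB'_s,$$

where $B'$ is a Brownian motion independent of $\mathcal F_1$. Moreover, for each $t$,

$$\hat V_t:=\tfrac23n\sum_{t_i\le t}\hat e_i^4\ \xrightarrow{P}\ V_t:=2\int_0^tv_s^2\,d\Gamma(s).$$

Hence $\sqrt n(\hat\Theta_t-\Theta_t)/\hat V_t^{1/2}$ is asymptotically standard normal on $\{V_t>0\}$.

On an equidistant grid, $V_t$ is the efficient variance of [8, 10].

**Example (fractional coefficients with leverage).** Let $1/4<H\le1/2$ and

$$U_t=U_0+\int_0^t(t-u)^{H-1/2}(\mu_u\,du+\nu_u\,dW_u),$$

with $\mu,\nu$ bounded and progressive, and $\|\nu_t-\nu_s\|_2\le C(t-s)^H$. Let $\beta=g(U)$, where $g$ and its first two derivatives are bounded.

The Burkholder–Davis–Gundy (BDG) inequality gives $\|U_t-U_s\|_p\le C_p(t-s)^H$ for all $p$. Kolmogorov's chaining argument then gives $\beta\in\mathcal H^H$. Up to an $L^2$ error $O((t-s)^{2H})$, the increment $U_t-U_s$ is an $\mathcal F_s$-measurable term plus $\int_s^t(t-u)^{H-1/2}\nu_s\,dW_u$. Taylor's formula yields (2) for $\beta$, with remainder of order $2H>1/2$.

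So (c) holds whenever $\sigma,\tau\in\mathcal H^\gamma$ with $\gamma>1/2-H$. In particular, it holds if the whole volatility matrix of $(X,Y)$ is a smooth function of $U$.

Write $\tilde O_p(r_n)$ for $O_p(L^Cr_n)$ with some constant $C$.

**Theorem 2 (rates).** Assume (A), and let $\beta\in\mathcal H^\alpha$ with $0<\alpha<1/2$.

1. If the residual noise is exogenous for $\beta$ and $h=L^2/n$, then $\sup_t|\hat\Theta_t-\Theta_t|=O_p(n^{-1/2})+\tilde O_p(n^{-2\alpha})$.
2. With no further assumption, if $h=n^{-1/(2\alpha+1)}$, then $\sup_t|\hat\Theta_t-\Theta_t|=\tilde O_p(n^{-2\alpha/(2\alpha+1)})$.

**Theorem 3 (lower bounds).** Consider models satisfying (A) with $d=1$, $t_i=i/n$, $X$ a Brownian motion, and no drift or jumps. Let $(T_n)$ be any sequence of estimators.

1. For $0<\alpha\le1/4$ there are $c>0$ and a model with deterministic $\alpha$-Hölder $\beta$ and $\tau$ such that
$$\limsup_nP\big(|T_n-\Theta_1|\ge cn^{-2\alpha}\big)\ge\tfrac12 .$$
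For $\alpha=1/4$ there is also a model of this kind in which $\sqrt n(T_n-\Theta_1)$ does not converge in law to $N(0,2\int_0^1v_s^2ds)$.
2. For $0<\alpha<1/2$ there is a model with continuous $\beta,\tau\in\mathcal H^\alpha$ such that
$$\limsup_nP\big(|T_n-\Theta_1|\ge n^{-2\alpha/(2\alpha+1)}L^{-8}\big)\ge\tfrac12 .$$

The models in Theorem 3 do not vary with $n$. Part 1 shows that $\alpha>1/4$ cannot be weakened to $\alpha\ge1/4$ in (b), or in (c) with $\gamma=\alpha$. Part 2 shows that exogeneity cannot be dropped from (b), nor local affinity from (c). I do not know whether the condition $\alpha+\gamma>1/2$ in (c) is necessary.

## 3. Analysis of the recursion

Throughout, $n$ is large, and constants $C$ do not depend on $n$ or on grid indices. We write $A\preceq B$ for $A\le L^CB$, and $E_i=E[\,\cdot\mid\mathcal F_{t_i}]$. Put

$$\eta=\frac1{nh}\le L^{-2},\qquad \eta_i=\frac{\Delta_i}h\le K\eta,\qquad \ell=hL^2 .$$

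Let $x_i,y_i,z_i$ be the increments of $X,Y,Z$ over $I_i$. Let $f_i=\int_{I_i}\beta^\top dX$, so that $y_i=f_i+z_i$, and let $w_i=1-|x_i|^2/(2h)$.

By (A), BDG and $\sigma\tau=0$, for any $\mathcal F_{t_{i-1}}$-measurable vector $q$,

$$E_{i-1}|(x_i,y_i,z_i)|^p\le C_p\Delta_i^{p/2},\qquad |E_{i-1}x_iz_i|\le C\Delta_i^{3/2},\qquad E_{i-1}(q^\top x_i)^2\ge\tfrac34\lambda\Delta_i|q|^2. \tag{3}$$

For adapted variables $\zeta_i$, Doob's inequality gives

$$E\max_m\Big|\sum_{i\le m}\zeta_i\Big|\le\sum_iE|E_{i-1}\zeta_i|+2\Big(\sum_iE\zeta_i^2\Big)^{1/2}. \tag{4}$$

For a real sequence $p=(p_i)$, define the unprojected recursion

$$b_0(p)=0,\qquad e_i(p)=p_i-x_i^\top b_{i-1}(p),\qquad b_i(p)=b_{i-1}(p)+h^{-1}x_ie_i(p).$$

It is linear in $p$. With $P_i=I-x_ix_i^\top/h$ and $\Psi_{i,j}=P_i\cdots P_{j+1}$ (so $\Psi_{i,i}=I$),

$$b_i(p)=h^{-1}\sum_{j\le i}\Psi_{i,j}x_jp_j. \tag{5}$$

Write $N_i=b_i(z)$ and $\tilde e_i=e_i(z)$ for the noise part. Write $\bar b_i=b_i(f)$ and $\bar e_i=e_i(f)$ for the signal part.

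The following exact identity is the reason no regularity of the volatilities is needed.

**Lemma 1.** For any sequences $p,p'$,

$$2\sum_{i\le m}w_ie_i(p)e_i(p')=\sum_{i\le m}\{p_ie_i(p')+p_i'e_i(p)\}-h\,b_m(p)^\top b_m(p').$$

*Proof.* Let primes denote quantities built from $p'$. Then

$$h(b_i^\top b_i'-b_{i-1}^\top b_{i-1}')=e_i(p_i'-e_i')+e_i'(p_i-e_i)+h^{-1}|x_i|^2e_ie_i'=p_ie_i'+p_i'e_i-2w_ie_ie_i'.$$

Sum over $i$. ∎

**Lemma 2.**

1. For $\mathcal F_{t_{i-1}}$-measurable $q$, we have $E_{i-1}|P_iq|^2\le(1-\lambda\eta_i)|q|^2$.
2. There are a constant $C_0$ and an event $G$ with $P(G^c)\le n^{-10}$ on which:
   - the oscillations of $W,X,Y,Z$ over each $I_i$ are at most $C_0\sqrt{L\Delta_i}$;
   - $\|P_i\|\le1$ for all $i$, and $\|\Psi_{i,j}\|\le n^{-10}$ whenever $t_i-t_j\ge\ell$;
   - $|b_i(p)|\le L^4$ and $|e_i(p)|\preceq\sqrt{\Delta_i}$ for all $i$ and $p\in\{y,f,z\}$.
3. $\max_iE|N_i|^4\le C\eta^2$.

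*Proof.* 1. By (3), $E_{i-1}|P_iq|^2\le(1-\frac32\lambda\eta_i+C\eta_i^2)|q|^2$, and $\max_i\eta_i\to0$.

2. The oscillation bounds follow from the exponential inequality for continuous martingales and a union bound. They imply $|x_i|^2\le h$, hence $\|P_i\|\le1$. By part 1, $E\|\Psi_{i,j}\|^2\le de^{-\lambda L^2}$ when $t_i-t_j\ge\ell$. Markov's inequality and a union bound give the claim about $\Psi_{i,j}$. Then (5) gives
$$|b_i(p)|\le CL(2\ell+n^{-10})/h\le L^4,$$
and the bound on $e_i(p)$ follows.

3. Put $N=N_{i-1}$ and $D=N_i-N=x_i(z_i-x_i^\top N)/h$. By (3),

$$N^\top E_{i-1}D\le-\tfrac34\lambda\eta_i|N|^2+C\eta_i\eta^{1/2}|N|,\qquad E_{i-1}|D|^p\le C\eta_i^p(1+|N|^p)\quad(p=2,4).$$

Use $|N+D|^4\le|N|^4+4|N|^2N^\top D+C(|N|^2|D|^2+|D|^4)$, and then Young's inequality:

$$\begin{aligned}E_{i-1}|N_i|^4&\le(1-3\lambda\eta_i)|N|^4+C\eta_i\big(\eta^{1/2}|N|^3+\eta|N|^2+\eta|N|^4+\eta^3\big)\\&\le(1-\lambda\eta_i)|N|^4+C\eta_i\eta^2 .\end{aligned}$$

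Induction on $i$ finishes the proof. ∎

The next lemma removes the jumps, the truncation and the projection. Put $\hat w_i=1-|\hat x_i|^2/(2h)$.

**Lemma 3.** $\sum_i|\hat e_i^2-e_i(y)^2|+\sum_i|\hat w_i\hat e_i^2-w_ie_i(y)^2|=\tilde O_p(n^{r/2-1})=o_p(n^{-1/2})$.

*Proof.* Let $\xi_i=(x_i,y_i)$ and $\hat\xi_i=(\hat x_i,\hat y_i)$. Put $\pi_i=\|\hat\xi_i\hat\xi_i^\top-\xi_i\xi_i^\top\|$ and $\delta_i=|J_{t_i}-J_{t_{i-1}}|$.

On $G$ we have $|\xi_i|\le u_n/2$. If the increment is kept, then $|\hat\xi_i-\xi_i|=\delta_i\le2u_n$. If it is discarded, then $|\hat\xi_i-\xi_i|\le u_n/2\le\delta_i$. In both cases $\pi_i\le Cu_n^{2-r}\delta_i^r$. Also $\sum\delta_i^r\le K$, because $r<1$. Off $G$, use $\pi_i\le u_n^2+|\xi_i|^2$. It follows that $\sum E\pi_i\preceq n^{r/2-1}$.

Let $b_i^*$ be the projected recursion run on $(\xi_i)$. It equals $b_i(y)$ on $G$. Since $\Pi$ is a contraction, $D_i=\hat b_i-b_i^*$ satisfies

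$$|D_i|\le|P_iD_{i-1}|+2L^4\pi_i/h .$$

By Lemma 2(1),
$$E|D_i|\le(1-\lambda\eta_i/2)E|D_{i-1}|+2L^4E\pi_i/h.$$
Summing gives $\sum\Delta_iE|D_{i-1}|\preceq\sum E\pi_i$.

Finally, on $G$ we have $|\hat e_i^2-e_i(y)^2|\preceq\pi_i+\Delta_i|D_{i-1}|$ and $|\hat w_i-w_i|\,e_i(y)^2\preceq\pi_i$. ∎

**Lemma 4 (noise).** $\max_m\big|\sum_{i\le m}(w_i\tilde e_i^2-z_i^2)\big|=O_p(\sqrt{\eta/n})+\tilde O_p(h)$.

*Proof.* By Lemma 1 the sum equals
$$-\sum_{i\le m}N_{i-1}^\top x_iz_i-\tfrac h2|N_m|^2.$$
By (3), (4) and Lemma 2(3), the first term is $O_p(\sqrt{\eta/n})$ uniformly in $m$. The second is $\preceq h$ in absolute value on $G$. ∎

### Windows

Call $i$ *initial* if $t_{i-1}<\ell$. The initial intervals have total length at most $2\ell$.

For any other $i$, let $j_i$ be the largest index with $t_{j_i}\le t_{i-1}-\ell$, and put $s_i=t_{j_i}$. Then $t_i-s_i\le2\ell$. The *window* of $i$ is $\{j_i+1,\dots,i\}$. For scalar or vector sequences on the window, set

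$$|p|_{(i)}^2=\frac{|p_i|^2}{\Delta_i}+\frac1h\sum_{j_i<j<i}|p_j|^2 .$$

If $E|p_j|^2\le c^2\Delta_j$ throughout the window, then $E|p|_{(i)}^2\preceq c^2$.

For a regressor sequence $x'$ on the window, with associated products $\Psi'$, define

$$\mathcal E_i(x',p)=p_i-\frac1h\sum_{j_i<j<i}x_i'^\top\Psi'_{i-1,j}x_j'p_j,\qquad
F_i(x',p,q)=\Big(1-\frac{|x_i'|^2}{2h}\Big)\mathcal E_i(x',p)\,\mathcal E_i(x',q).$$

Thus $\mathcal E_i$ is the residual of the recursion restarted from zero at time $s_i$. The function $F_i$ is bilinear in $(p,q)$ and is unchanged under $x'\mapsto-x'$.

Call $x'$ *tame* if $|x'_j|\le C_1\sqrt{L\Delta_j}$ on the window, where $C_1=C_0(1+\sup\|\sigma\|)$. A tame sequence has $|x'|_{(i)}\preceq1$, and the factors of $\Psi'$ are contractions. For tame $x',x''$, telescoping the products gives

$$\|\Psi'_{i-1,j}-\Psi''_{i-1,j}\|\le\frac1h\sum_{j_i<l<i}(|x_l'|+|x_l''|)\,|x_l'-x_l''|\preceq|x'-x''|_{(i)}.$$

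The Cauchy–Schwarz inequality now gives, for tame $x',x''$,

$$\begin{gathered}|\mathcal E_i(x',p)|\preceq\sqrt{\Delta_i}\,|p|_{(i)},\qquad |F_i(x',p,q)|\preceq\Delta_i|p|_{(i)}|q|_{(i)},\\
|F_i(x',p,q)-F_i(x'',p,q)|\preceq\Delta_i|x'-x''|_{(i)}|p|_{(i)}|q|_{(i)}.\end{gathered} \tag{6}$$

On the window of $i$ let $\rho_j=\int_{I_j}(\beta_t-\beta_{s_i})^\top dX_t$; we suppress its dependence on $i$. Then

$$E|\rho|_{(i)}^2\preceq\omega_i^2:=\sup_{s_i\le t\le t_i}E|\beta_t-\beta_{s_i}|^2 .$$

The sequence $\bar b_j-\beta_{s_i}$ follows the recursion with responses $\rho_j$, and its residuals are $\bar e_j$. On $G$, its starting value at $j_i$ is multiplied by $\Psi_{i-1,j_i}$, which has norm at most $n^{-10}$. The same applies to $N_j$. Hence, on $G$,

$$\bar e_i=\mathcal E_i(x,\rho)+O(n^{-9}),\qquad \tilde e_i=\mathcal E_i(x,z)+O(n^{-9}),\qquad |\bar b_{i-1}-\beta_{s_i}|\preceq|\rho|_{(i)}+n^{-9}. \tag{7}$$

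Put $\Lambda^2=h+\sum\Delta_i\omega_i^2$, where the sum is over non-initial $i$.

**Lemma 5 (signal).** $\sum_i\bar e_i^2=\tilde O_p(\Lambda^2)$ and $\max_m|\sum_{i\le m}z_i\bar e_i|=\tilde O_p(n^{-1/2}\Lambda)$.

*Proof.* On $G$, the initial indices contribute $\preceq h$ to $\sum\bar e_i^2$. For the others use (6) and (7).

For the second claim, let $\phi$ be progressive with $|\phi|\le2L^4$, and put $U_i=\int_{I_i}\phi^\top dX$. The martingale parts of $z_i$ and $U_i$ are orthogonal, so only terms involving a drift contribute to $E_{i-1}z_iU_i$. This gives

$$|E_{i-1}z_iU_i|\le C\Delta_i\Big(E_{i-1}\int_{I_i}|\phi|^2dt\Big)^{1/2}.$$

Splitting according to $G$ gives $Ez_i^2U_i^2\preceq n^{-1}E\int_{I_i}|\phi|^2dt+n^{-5}$. By (4),

$$E\max_m\Big|\sum_{i\le m}z_i\int_{I_i}\phi^\top dX\Big|\preceq n^{-1/2}\Big(E\int_0^1|\phi|^2dt\Big)^{1/2}+n^{-1}. \tag{8}$$

Take $\phi_t=(\beta_t-\bar b_{i-1})1\{|\bar b_{i-1}|\le L^4\}$ on $I_i$. Then $U_i=\bar e_i$ on $G$, and $E\int|\phi|^2dt\preceq\Lambda^2$ by (7). Since $\Lambda\ge n^{-1/2}$, the claim follows. ∎

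Define the cross term

$$\mathcal C_m(\beta)=\sum_{i\le m}w_i\bar e_i\tilde e_i,\qquad \mathcal C^*(\beta)=\max_m|\mathcal C_m(\beta)|.$$

Since $e_i(y)=\bar e_i+\tilde e_i$, Lemmas 3–5 give

$$\sup_t|\hat\Theta_t-Q_t|\le2\,\mathcal C^*(\beta)+\tilde O_p(\Lambda^2)+o_p(n^{-1/2}). \tag{9}$$

For fixed $X$ and $Z$, the term $\mathcal C_m$ is linear in $\beta$, and $\Lambda^2(\beta'+\beta'')\le2\Lambda^2(\beta')+2\Lambda^2(\beta'')$. We may therefore treat $\beta'$ and $\beta''$ separately, calling each of them $\beta$.

## 4. Proofs of Theorems 1 and 2

For a process $U$, write $\check U_t=U_t-U_{t_{i-1}}$ for $t\in I_i$.

**Lemma 6.** Let $U$ be $Z$ or a coordinate of $X$. Let $\phi$ be any random element of $L^2[0,1]$. Then $\sqrt n\sup_t|\int_0^t\check U_s\phi_s\,ds|\to0$ in probability.

*Proof.* Since $\int_{I_i}\check U_s\,ds=\int_{I_i}(t_i-s)\,dU_s$, we have $\sup_t|\int_0^t\check U_sds|=O_p(1/n)$. This proves the claim when $\phi$ is replaced by its averages $\phi^k$ over the dyadic intervals of a fixed level $k$. The replacement costs at most
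$$\|\sqrt n\,\check U\|_{L^2[0,1]}\,\|\phi-\phi^k\|_{L^2[0,1]}.$$
The first factor is $O_p(1)$. The second tends to zero almost surely as $k\to\infty$. ∎

### 4.1 The semimartingale part

Let $h=L^2/n$, and let $\beta$ be a bounded semimartingale. After stopping, we may assume that $\beta-\beta_0$ is a square-integrable martingale plus a process of bounded total variation. Two facts follow.

- There is a finite measure $\mu$ with $E|\beta_t-\beta_s|^2\le\mu((s,t])$.
- For bounded predictable $\phi$, $\|\sup_t|\int_0^t\phi^\top d\beta|\,\|_2\le C\sup|\phi|$.

For a given $t$, the intervals $I_i$ with $t\in(s_i,t_i]$ have total length at most $3\ell$. So, with $g_i=\beta_{t_i}-\beta_{t_{i-1}}$,

$$\Lambda^2\preceq h,\qquad \sum_iE|g_i|^2\le C,\qquad E\int_0^1|\check\beta_t|^2dt\le C/n. \tag{10}$$

Put $\check f_i=\int_{I_i}\check\beta^\top dX$, so that $f_i=\beta_{t_i}^\top x_i+\check f_i-g_i^\top x_i$. Since $x_i\tilde e_i=h(N_i-N_{i-1})$, summation by parts gives

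$$\sum_{i\le m}\beta_{t_i}^\top x_i\tilde e_i=h\beta_{t_m}^\top N_m-h\sum_{i\le m}g_i^\top N_{i-1}.$$

Lemma 1 therefore yields, with all sums over $i\le m$,

$$\begin{aligned}2\mathcal C_m={}&\sum z_i\bar e_i+\sum z_i\check f_i+h(\beta_{t_m}-\bar b_m)^\top N_m-h\sum g_i^\top N_{i-1}\\&-\sum(\check f_i-g_i^\top x_i)N_{i-1}^\top x_i-\sum z_i\,g_i^\top x_i .\end{aligned}$$

We bound the six terms uniformly in $m$.

The first two are $\tilde O_p(1/n)$, by Lemma 5, (8) and (10). The next two are $\tilde O_p(h)$, because $|N_i|,|\bar b_i|\le L^4$ on $G$.

By Cauchy–Schwarz, the maximum of the fifth has expectation at most

$$\Big(\sum E\check f_i^2\Big)^{1/2}\Big(\sum E|N_{i-1}|^2|x_i|^2\Big)^{1/2}+\Big(\sum E|g_i|^2\Big)^{1/2}\Big(\sum E|N_{i-1}|^2|x_i|^4\Big)^{1/2}\le C\sqrt{\eta/n}.$$

This is $o(n^{-1/2})$, since $\eta=L^{-2}$.

For the sixth, Itô's formula and $\langle X,Z\rangle=0$ give

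$$\begin{aligned}\sum_{i\le m}z_ig_i^\top x_i={}&\int_0^{t_m}\check Z\check X^\top d\beta+\int_0^{t_m}\check\beta^\top(\check X\,dZ+\check Z\,dX)\\&+\sum_{k=1}^d\int_0^{t_m}\big(\check X^k\,d[\beta^k,Z]+\check Z\,d[\beta^k,X^k]\big).\end{aligned}$$

On $G$ we have $|\check X|+|\check Z|\preceq n^{-1/2}$. Truncating $\check X$ and $\check Z$ at that level does not change the integrals on $G$. With (10), this shows that the first two integrals are $\tilde O_p(1/n)$.

For $U=Z$ or $U=X^k$, the Kunita–Watanabe inequality gives

$$\big|[\beta^k,U]_t-[\beta^k,U]_s\big|^2\le C(t-s)\big([\beta^k,\beta^k]_t-[\beta^k,\beta^k]_s\big).$$

So the sums of the left side divided by $t-s$ are bounded over all partitions. By Riesz's criterion, $[\beta^k,U]$ is almost surely absolutely continuous with derivative in $L^2[0,1]$. Lemma 6 shows that the remaining integrals are $o_p(n^{-1/2})$. Hence

$$\mathcal C^*(\beta)=o_p(n^{-1/2}). \tag{11}$$

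### 4.2 The Hölder part

Let $h=L^2/n$ and $\beta\in\mathcal H^\alpha$. Then $\omega_i\preceq h^\alpha$ and $\Lambda^2\preceq h+h^{2\alpha}$. In this subsection all sums run over non-initial indices. By Lemma 2(2) and (7), uniformly in $m$,

$$\mathcal C_m=\sum_{i\le m}F_i(x,\rho,z)+\tilde O_p(h). \tag{12}$$

**Lemma 7.** Let $(\mathcal G_t)$ be a filtration. Suppose $\zeta_i$ is $\mathcal G_{t_i}$-measurable, $E[\zeta_i\mid\mathcal G_{s_i}]=0$ and $\|\zeta_i\|_2\le c\Delta_i$. Then $\|\max_m|\sum_{i\le m}\zeta_i|\,\|_2\le Cc\sqrt\ell$.

*Proof.* Put $i$ in group $k$ if $t_i\in(2\ell(k-1),2\ell k]$. There are $O(1/\ell)$ groups. In each, $\sum|\zeta_i|$ has $L^2$ norm at most $3c\ell$.

Since $s_i\ge t_i-2\ell$, the sums over even groups form a martingale difference sequence, and so do the sums over odd groups. Apply Doob's inequality to each. The last, incomplete group contributes at most the largest of the sums $\sum|\zeta_i|$, whose second moment is at most $Cc^2\ell$. ∎

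**Case (a).** On $G$, the sequence $x$ is tame and $|z|_{(i)}\preceq1$. By (6) and (12),
$$\mathcal C^*=\tilde O_p(h^\alpha+h)=o_p(n^{-1/2}).$$

In the other two cases we may assume $\alpha\le1/2$.

**Case (b).** Let $z_j^\circ=\int_{I_j}\sqrt v\,dB$. The drift is bounded, so $|z-z^\circ|_{(i)}\preceq n^{-1/2}$. By (6), replacing $z$ by $z^\circ$ in (12) costs $\tilde O_p(n^{-1/2}h^\alpha)$.

Let $\mathcal G_t$ be the completed $\sigma$-field generated by the whole paths of $X,\beta,v$ and by $(B_s)_{s\le t}$. Then $x$ and $\rho$ are $\mathcal G_0$-measurable. Given $\mathcal G_{s_i}$, the variables $z_j^\circ$ in the window are centered Gaussian, with variances at most $C\Delta_j$.

The variable $\zeta_i=F_i(x,\rho,z^\circ)1\{x\text{ is tame}\}$ is linear in $z^\circ$. It therefore satisfies Lemma 7 with $c\preceq h^\alpha$. For every $\alpha\in(0,1/2]$ we obtain

$$\mathcal C^*=\tilde O_p(n^{-1/2-\alpha})=o_p(n^{-1/2}). \tag{13}$$

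**Case (c).** We may assume $\gamma\le1/2$. Fix $i$, write $s=s_i$, and put $M(s,t)=\int_s^t\kappa(s,t,u)\,dW_u$. On the window define

$$x_j^\circ=\sigma_s\int_{I_j}dW,\qquad z_j^\circ=\tau_s^\top\int_{I_j}dW,$$

$$\rho_j^A=\int_{I_j}A(s,t)^\top\sigma_s\,dW_t,\qquad \rho_j^M=\int_{I_j}M(s,t)^\top\sigma_s\,dW_t,\qquad \rho^\circ=\rho^A+\rho^M.$$

*The cost of freezing.* Both $|x-x^\circ|_{(i)}$ and $|z-z^\circ|_{(i)}$ have $L^2$ norm $\preceq h^\gamma$. Next,

$$\rho_j-\rho_j^\circ=\int_{I_j}(\beta_t-\beta_s)^\top a_t\,dt+\int_{I_j}R(s,t)^\top\sigma_s\,dW_t+\int_{I_j}(\beta_t-\beta_s)^\top(\sigma_t-\sigma_s)\,dW_t .$$

The window norms of the first two terms are $\preceq h^{\alpha+1/2}$ and $\preceq h^{1/2+\epsilon}$ in $L^2$. For the third, apply the $L^1$ BDG inequality, first in discrete and then in continuous time, and then Cauchy–Schwarz. Its expected window norm is at most

$$C\Big\|\sup_{s\le t\le t_i}|\beta_t-\beta_s|\Big\|_2\Big(\frac1{\Delta_i}\int_{I_i}E\|\sigma_t-\sigma_s\|^2dt+\frac1h\int_s^{t_i}E\|\sigma_t-\sigma_s\|^2dt\Big)^{1/2}\preceq h^{\alpha+\gamma}.$$

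On $G$, both $x$ and $x^\circ$ are tame, and $|z|_{(i)}+|z^\circ|_{(i)}\preceq1$. Replace $x$, then $z$, then $\rho$. By (6),

$$|F_i(x,\rho,z)-F_i(x^\circ,\rho^\circ,z^\circ)|\preceq\Delta_i\Big\{\big(|x-x^\circ|_{(i)}+|z-z^\circ|_{(i)}\big)|\rho|_{(i)}+|\rho-\rho^\circ|_{(i)}\Big\}.$$

The total cost in (12) is thus $\tilde O_p(h^{\alpha+\gamma}+h^{1/2+\epsilon})=o_p(n^{-1/2})$.

*The frozen terms are centered.* Let $G_i\supset G$ be the event that $|\int_{I_j}dW|\le C_0\sqrt{L\Delta_j}$ for all $j$ in the window. It is invariant under orthogonal transformations of $(W_t-W_s)_{t\ge s}$. Condition on $\mathcal F_s$ and consider two such transformations, both of which preserve the conditional law.

- Reflection in the hyperplane orthogonal to $\tau_s$ changes the sign of $z^\circ$. It fixes $x^\circ$ and $\rho^A$, because $\sigma_s\tau_s=0$. So it changes the sign of $F_i(x^\circ,\rho^A,z^\circ)$. If $\tau_s=0$, this term vanishes.
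- The map $W\mapsto-W$ changes the signs of $x^\circ$ and $z^\circ$. It fixes the double integrals $\rho^M$. So it changes the sign of $F_i(x^\circ,\rho^M,z^\circ)$.

Hence $\zeta_i=F_i(x^\circ,\rho^\circ,z^\circ)1_{G_i}$ has mean zero given $\mathcal F_{s_i}$.

The variables $A(s,t)$ and $M(s,t)$ are orthogonal, so by (2) each has $L^2$ norm $\preceq h^\alpha$. By (6), $\|\zeta_i\|_2\preceq\Delta_ih^\alpha$. Lemma 7 bounds the partial sums of the $\zeta_i$ by $\tilde O_p(n^{-1/2-\alpha})$. Thus $\mathcal C^*=o_p(n^{-1/2})$.

**Proof of Theorem 1.** In each case $\Lambda^2\preceq n^{-1}+n^{-2\alpha}$ with $2\alpha>1/2$. Insert this, (11) and the bounds just proved into (9). ∎

### 4.3 Proof of Theorem 2

By Itô's formula, uniformly in $t$,

$$Q_t-\Theta_t=2\int_0^t\check Z\,dZ+\tilde O_p(1/n)=O_p(n^{-1/2}). \tag{14}$$

Part 1 follows from (9), (13), (14) and $\Lambda^2\preceq h^{2\alpha}$.

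For part 2, write

$$\mathcal C_m=\sum_{i\le m}z_i\bar e_i-\sum_{i\le m}\bar e_i\Big(\frac{|x_i|^2z_i}{2h}+w_iN_{i-1}^\top x_i\Big).$$

On $G$ we have $|w_i|\le1$. By (3) and Lemma 2(3), the squares of the bracketed terms sum to $O_p(\eta)$. Lemma 5 and Cauchy–Schwarz give $\mathcal C^*=\tilde O_p(\Lambda\sqrt\eta)$.

For $h=n^{-1/(2\alpha+1)}$ we have $\Lambda^2\preceq h^{2\alpha}=\eta=n^{-2\alpha/(2\alpha+1)}$. Now use (9) and (14). ∎

## 5. Proof of the Corollary

We first show that, for each $t$,

$$4n\int_0^t\check Z_s^2v_s\,ds\xrightarrow{P}V_t,\qquad \tfrac23n\sum_{t_i\le t}z_i^4\xrightarrow{P}V_t. \tag{15}$$

Drop the drift of $Z$, and replace $\tau$ by an adapted step process $\tau'$ with the same bound and a fixed deterministic partition. By BDG and Hölder's inequality, each side of (15) changes in $L^1$ by at most $C\|\tau-\tau'\|_{L^4(dt\otimes P)}+o(1)$. This can be made arbitrarily small.

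For a step process, ignore the boundedly many intervals $I_i$ that straddle a partition point. Within a step, conditionally on its start, the contributions of the $I_i$ are independent. Their means are $2n\Delta_i^2v^2$ and their total variance is $O(1/n)$. This proves (15).

We use the following case of Jacod's theorem [7, Theorem 2-1]. Let $U^n$ be square-integrable stochastic integrals with respect to $W$. Suppose that, for each $t$, $\langle U^n,W\rangle_t\to0$ and $\langle U^n,U^n\rangle_t\to\int_0^t\phi_s^2ds$ in probability. Then $U^n$ converges stably to $\int\phi\,dB'$, with $B'$ an independent Brownian motion.

Take $U^n=2\sqrt n\int\check Z\,\tau^\top dW$. The first condition holds by Lemma 6, and the second by (15). Lemma 6 also shows that $\sqrt n\int\check Za^Zdt$ is negligible. With (14) and Theorem 1, this gives the limit theorem.

For the variance estimator, note that $\hat e_i^2+e_i(y)^2\preceq1/n$ on $G$. So Lemma 3 gives $n\sum|\hat e_i^4-e_i(y)^4|\to0$ in probability. Also,

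$$n\sum(e_i(y)-z_i)^4\le8n\sum\bar e_i^4+8n\sum|N_{i-1}|^4|x_i|^4=\tilde O_p(\Lambda^2)+O_p(\eta^2)=o_p(1).$$

The triangle inequality in $\ell^4$ and (15) give $\hat V_t\to V_t$ in probability. ∎

## 6. Proof of Theorem 3

In this section $X=W^1$ and $dZ=\nu\,dW^2$, so $v=\nu^2$. The standard normal density and distribution function are $\varphi$ and $\Phi$. Auxiliary symbols are independent of those in Sections 3–5.

We use the following observation twice. Let models be indexed measurably by $\omega\in\{0,1\}^{\mathbb N}$, and let $p_j(\omega)$ be an error probability at sample size $n_j$. Suppose that

$$p_j(\omega)+p_j(\omega')\ge1-o(1)\quad\text{uniformly over pairs }\omega,\omega'\text{ differing only in coordinate }j. \tag{16}$$

Averaging over independent fair bits gives $Ep_j\ge\frac12-o(1)$. By Fatou's lemma, $E\limsup_jp_j\ge\frac12$. So some $\omega$ has $\limsup_jp_j(\omega)\ge\frac12$.

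### 6.1 Part 1

Let

$$\beta_t=c_0\sum_{j\ge1}\omega_j2^{-j\alpha}\sin(2\pi2^jt),\qquad v_t=2-\beta_t^2,$$

where $c_0>0$ is small enough that $|\beta|\le1$ for all $\omega$. The series is $\alpha$-Hölder, as one sees by splitting it at $2^j\approx|t-s|^{-1}$. Hence so is $\nu=\sqrt v$. With $\kappa=c_0^2/2$,
$$\Theta_1=2-\kappa\sum_j\omega_j2^{-2j\alpha}.$$

At $n=2^j$, the increments of $(X,Y)$ are independent centered Gaussian vectors, with variances $1/n$ and $2/n$ and covariance $\int_{I_i}\beta\,dt$. Their law does not depend on $\omega_j$. Changing $\omega_j$ from 0 to 1 lowers $\Theta_1$ by $\kappa n^{-2\alpha}$. So (16) holds for the event $\{|T_n-\Theta_1|\ge\kappa n^{-2\alpha}/2\}$.

Now let $\alpha=1/4$, and suppose the stated normal limit holds for every $\omega$. Put $F_j(\omega,x)=P_\omega(2^{j/2}(T_{2^j}-\Theta_1)\le x)$. The equality of laws gives, on averaging over $\omega$,

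$$E\big[F_j(\omega,0)1\{\omega_j=0\}\big]=E\big[F_j(\omega,\kappa)1\{\omega_j=1\}\big].$$

By dominated convergence, the left side tends to $1/4$. Since $2\int v^2\le8$, the right side has lower limit at least $\frac12\Phi(\kappa/\sqrt8)>\frac14$. This is a contradiction. ∎

### 6.2 Part 2

We build a coefficient that has a hidden sign and reacts to past observations. The feedback makes the data look like two independent Brownian motions.

Steps 1–5 treat one large $n$. Put

$$k=\lceil n^{2\alpha/(2\alpha+1)}\rceil,\qquad \delta=k^{-1/2}L^{-3},\qquad \varepsilon=\delta^2L^3=\delta k^{-1/2},\qquad \mathsf S=[-L,L]^2.$$

**Step 1: a transport map.** We construct, for $|\theta|\le\delta$, a smooth odd function $R_\theta$ on $\mathbb R^2$ with these properties:

- $R_0=0$, and $R_\theta$ and its derivatives of order at most two are bounded by $C\varepsilon$;
- if $g=(g_1,g_2)$ is standard normal, then the law of $(g_1,\ g_2+\theta g_1+R_\theta(g))$ has, on $\mathsf S$, the density

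$$(1+\theta xy)\varphi(x)\varphi(y). \tag{17}$$

Solve $\partial_\mu S=1/(1+\mu S)$ with $S(0,w)=w$, for complex $|\mu|<1/(10L)$ and $|w|<4L$. The right side is holomorphic and bounded by 2 while $|S|\le5L$. So the solution exists and is holomorphic on this domain, with $|S|\le5L$. Since $|\partial_\mu S-1|\le10L|\mu|$,
$$|S-w-\mu|\le5L|\mu|^2.$$
By uniqueness, $S(-\mu,-w)=-S(\mu,w)$.

For real arguments, $\Phi(S)-\mu\varphi(S)$ has zero derivative in $\mu$, so it equals $\Phi(w)$. Differentiating in $w$ gives

$$(1+\mu S)\varphi(S)\,\partial_wS=\varphi(w). \tag{18}$$

Let $\chi$ be smooth and even, equal to 1 on $[-2,2]^2$ and supported in $[-3,3]^2$. Define

$$R_\theta(g)=\chi(g/L)\,\{S(\theta g_1,g_2)-g_2-\theta g_1\}.$$

The expression in braces is bounded by $80\varepsilon$ for complex $|g_1|,|g_2|<4L$. Cauchy's estimates give the derivative bounds. Any point mapped into $\mathsf S$ has $|g_1|\le L$ and $|g_2|\le2L$. There the map is $(g_1,S(\theta g_1,g_2))$, so (18) gives (17).

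**Step 2: the model.** Let $\mathcal J$ be a time interval with endpoints on the grid and length at least $1/(2L)$. Fill it with as many consecutive blocks of $k$ sampling intervals as possible. Outside the blocks put $(\beta,\nu)=(0,1)$. Give each block its own fair sign $\zeta$. The signs are $\mathcal F_0$-measurable, mutually independent, and independent of $W$.

Within a block, number the intervals $i=1,\dots,k$. Let $(x_i,y_i)$ be $\sqrt n$ times the increments of $(X,Y)$. Let $\psi_i=\min(i,k-i)/k$, and let $\mathrm{cl}$ denote clipping to $[-\frac12,\frac12]$. Starting from $m_{-1}=m_0=\theta_0=0$, define recursively

$$\theta_i=\frac{\delta\psi_i\zeta}{1+\zeta\,\mathrm{cl}(m_{i-1})},\qquad m_i=m_{i-1}+\delta\psi_i\,x_iy_i\,1_{\mathsf S}(x_i,y_i).$$

Then $\frac23\delta\psi_i\le|\theta_i|\le\delta$ and $\theta_k=0$. Also

$$|\theta_i-\theta_j|\le C\delta\big(|i-j|/k+|m_{i-1}-m_{j-1}|\big),\qquad\text{so}\qquad|\theta_i-\theta_{i-1}|\le C\varepsilon. \tag{19}$$

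To define the coefficients on the $i$th interval, rescale it to $u\in[0,1]$. Let $(B^1,B^2)$ be the rescaled Brownian motion, and let $E_u$ denote conditional expectation given the past at rescaled time $u$.

Put $\phi(u)=(1-u)(1-3u)$, so that $\phi(0)=1$, $\phi(1)=0$ and $\int_0^1\phi=0$. For numbers $p_0=O(\varepsilon)$ and $q_0=1+O(\varepsilon)$, known at the start of the interval and chosen below, set

$$p_u=p_0\phi(u),\qquad q_u=\Big\{1+(q_0^2-1)\phi(u)-6u(1-u)\,p_0^2\int_0^1\phi^2\Big\}^{1/2}.$$

Then $p_1=0$, $q_1=1$, $\int p=0$ and $\int(p^2+q^2)=1$. Hence

$$g=\Big(B^1_1,\ \int_0^1p\,dB^1+\int_0^1q\,dB^2\Big)$$

is standard normal given the past. With $D^l_u=E_u[\partial_lR_{\theta_i}(g)]$ for $l=1,2$, define

$$\beta_u=\theta_i+D^1_u+p_u(1+D^2_u),\qquad \nu_u=q_u(1+D^2_u).$$

Since $R_{\theta_i}$ is odd, $E_0R_{\theta_i}(g)=0$. The Clark–Ocone formula gives

$$x_i=g_1,\qquad y_i=\int_0^1\beta\,dB^1+\int_0^1\nu\,dB^2=g_2+\theta_ig_1+R_{\theta_i}(g).$$

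So, given the past, $(x_i,y_i)$ has density (17) on $\mathsf S$ with $\theta=\theta_i$.

The values $D_0^l$ depend only on $\theta_i$. Choose $p_0,q_0$ so that $(\beta,\nu)$ is continuous at the left endpoint. Whatever $p_0,q_0$ are, the value at the right endpoint is $(\theta_i,1)+O(\varepsilon)$. By (19), the next choice again satisfies $p_0=O(\varepsilon)$ and $q_0=1+O(\varepsilon)$, with constants that do not accumulate. Each block ends at $(0,1)$, because $\theta_k=0$.

Thus $(\beta,\nu)$ is continuous and adapted, and

$$(\beta,\nu)=(\theta_i,1)+O(\varepsilon)\quad\text{on the $i$th interval}. \tag{20}$$

**Step 3: regularity.** Let $l=n(t-s)$. We claim that the oscillation of $(\beta,\nu)$ on $[s,t]$ has $L^2$ norm at most $C\delta\min(1,\sqrt{l/k})$.

- *Case $l\le1$.* The functions $p,q$ are $C\varepsilon$-Lipschitz in $u$. The martingales $D^1,D^2$ have diffusion coefficients $O(\varepsilon)$, by the bound on the second derivatives of $R_\theta$. So the norm is at most $C\varepsilon\sqrt l=C\delta\sqrt{l/k}$.
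- *Case $1\le l\le k$.* At most two blocks are involved. By (17), each increment of $m$ has conditional mean and conditional second moment bounded in absolute value by $\delta^2$. So the oscillation of $m$ over $O(l)$ steps within a block has $L^2$ norm at most $C(\delta\sqrt l+\delta^2l)\le C\sqrt{l/k}$. Now use (19) and (20).
- *Case $l\ge k$.* Use $|\beta|+|\nu-1|\le C\delta$.

Since $(n/k)^\alpha\le k^{1/2}$, the claimed bound is at most $C\delta(l/k)^\alpha\le C(t-s)^\alpha$. Here $C$ does not depend on $n$.

**Step 4: the law of the data.** Let $\mathbb P_1$ be the law of the observed increments in $\mathcal J$. Let $\mathbb P_0$ be their law when $(\beta,\nu)\equiv(0,1)$. Let $\mathcal D$ be the set of data for which, in every block, all $(x_i,y_i)\in\mathsf S$ and all $|m_i|\le\frac12$. Note that $m_i$ is a function of the data alone.

On $\mathcal D$, given its sign, a block has likelihood ratio

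$$\prod_{i=1}^k(1+\theta_ix_iy_i)=\prod_{i=1}^k\frac{1+\zeta m_i}{1+\zeta m_{i-1}}=1+\zeta m_k .$$

Its average over $\zeta=\pm1$ is exactly 1. So $\mathbb P_1$ and $\mathbb P_0$ coincide on $\mathcal D$.

Under $\mathbb P_0$, the increments of $m$ are independent, symmetric and bounded by $\delta L^2$. Since $k\delta^2L^4=L^{-2}$, Hoeffding's inequality gives

$$\|\mathbb P_1-\mathbb P_0\|_{TV}\le\mathbb P_0(\mathcal D^c)\le4ne^{-L^2/2}+2ne^{-L^2/8}\to0. \tag{21}$$

**Step 5: separation.** In either model, the realized variance of $Y$ over $\mathcal J$ equals $\int_{\mathcal J}(\beta^2+\nu^2)\,dt+O_p(n^{-1/2})$. Under $\mathbb P_0$ it equals $|\mathcal J|+O_p(n^{-1/2})$. By (21), the same is true under $\mathbb P_1$. Hence, in the constructed model,

$$|\mathcal J|-\int_{\mathcal J}\nu^2dt=\int_{\mathcal J}\beta^2dt+O_p(n^{-1/2}).$$

By (20) and $|\theta_i|\ge\frac23\delta\psi_i$, there is $c>0$ with
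$$\int_{\mathcal J}\beta^2dt\ge c\,\delta^2|\mathcal J|\ge \tfrac c2\,k^{-1}L^{-7}.$$
Put $r_n=n^{-2\alpha/(2\alpha+1)}L^{-8}$. Since $2\alpha/(2\alpha+1)<1/2$,

$$P\Big(|\mathcal J|-\int_{\mathcal J}\nu^2dt\ge2r_n\Big)\to1. \tag{22}$$

**Step 6: a single model.** For large $j$ let $n_j=2^{2^j}$ and $\mathcal J_j=[2^{-j},2^{1-j}]$. This interval meets the requirements of Step 2 for $n=n_j$. Given $\omega$, use the construction for $n_j$ on $\mathcal J_j$ whenever $\omega_j=1$. Put $(\beta,\nu)=(0,1)$ everywhere else.

The coefficients equal $(0,1)$ at the endpoints of each $\mathcal J_j$. Inside $\mathcal J_j$ they differ from $(0,1)$ by at most $C|\mathcal J_j|^\alpha$. With Step 3, this shows that they are continuous and belong to $\mathcal H^\alpha$.

The pieces on different intervals $\mathcal J_j$ are independent. Take two models that differ only in $\omega_j$. Couple them so that their coefficients and increments agree outside $\mathcal J_j$, and use a maximal coupling of the observed increments inside $\mathcal J_j$.

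By (21) and (22), with probability $1-o(1)$ the two data sets at sample size $n_j$ are identical, while the two values of $\Theta_1$ differ by at least $2r_{n_j}$. Thus (16) holds for the event $\{|T_{n_j}-\Theta_1|\ge r_{n_j}\}$. ∎
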